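\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}

\title[Internal controllability of KdV: a direct proof]{A direct proof of the internal controllability of the Korteweg--de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Capistrano-Filho, Pazoto and Rosier: on a bounded interval, the Korteweg--de Vries equation is locally controllable to its $L^2$ trajectories, in any time, by an $L^2$ control supported in any subinterval. The controlled solution is constructed by a geometrically convergent iteration, each step of which solves an explicit ordinary differential equation. No Carleman inequality, duality argument, higher regularity theory or compactness is used.
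\end{abstract}

\maketitle

\section{Introduction}

The Korteweg--de Vries (KdV) equation $u_t+u_x+u_{xxx}+uu_x=0$ is the classical model for long waves of small amplitude travelling in one direction along a channel. We consider it on an interval $(0,L)$, with a force $f$ acting in a subinterval $\omega$:
\begin{equation}\label{kdv}
\left\{
\begin{array}{ll}
u_t+u_x+u_{xxx}+uu_x=1_\omega f & \text{in } (0,T)\times(0,L),\\
u(t,0)=u(t,L)=u_x(t,L)=0 & \text{in } (0,T),\\
u(0,x)=u_0(x) & \text{in } (0,L).
\end{array}
\right.
\end{equation}
The question is that of the \emph{local controllability to the trajectories}:

\smallskip
\noindent\textit{If $\bar u$ is an unforced solution and $u_0$ is close to $\bar u(0,\cdot)$, is there a force $f$ for which $u$ meets $\bar u$ at time $T$?}
\smallskip

Internal controls for KdV were first studied by Russell and Zhang \cite{RZ}, in the periodic setting. On a bounded interval, Rosier \cite{R97} treated a Neumann control at the right endpoint. Rosier \cite{R04} and Glass and Guerrero \cite{GG} treated a Dirichlet control at the left endpoint by means of Carleman inequalities. For \eqref{kdv} with an arbitrary $\omega$, the question was answered by Capistrano-Filho, Pazoto and Rosier \cite[Theorem 1.1]{CPR}. Our purpose is to give a simpler proof of their theorem, which reads as follows.

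\begin{theorem}\label{main}
Let $T>0$ and $\omega=(l_1,l_2)$, where $0<l_1<l_2<L$. Let $\bar u_0\in L^2(0,L)$, and let $\bar u\in C^0([0,T];L^2(0,L))\cap L^2(0,T;H^1(0,L))$ solve \eqref{kdv} with $f=0$ and initial state $\bar u_0$. There are $\delta,C>0$ with the following property. Whenever $u_0\in L^2(0,L)$ and $\|u_0-\bar u_0\|_{L^2(0,L)}\le\delta$, there is $f\in L^2((0,T)\times\omega)$ such that \eqref{kdv} has a unique solution $u$ in the same class as $\bar u$, and
\[
u(T,\cdot)=\bar u(T,\cdot),\qquad \|f\|_{L^2((0,T)\times\omega)}\le C\|u_0-\bar u_0\|_{L^2(0,L)}.
\]
\end{theorem}

The paper \cite{CPR} also deduces a regional controllability result from this theorem, and proves separately an exact controllability result in a weighted space. We do not revisit these two results.

The proof in \cite{CPR} has four stages. A Carleman inequality is established for the adjoint system. The derivatives in its observation term are removed by a bootstrap argument in fractional Sobolev spaces, based on regularity estimates from \cite{GG}. Duality then gives a control for the linearized system, and Kakutani's theorem handles the nonlinearity. The recent extension to moving domains by Capistrano-Filho and Gallego \cite{CG}, which also states the above bound on $f$, has the same four stages. Constructive methods are available for the left boundary control, but they concern the linear equation with constant coefficients \cite{MRRR,Xiang} or analytic data \cite{LRR}.

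Here we construct $u$ directly. A cut-off in time produces a function that goes from $u_0$ to $\bar u(T,\cdot)$ and solves KdV up to a small error in $L^2$. We remove this error twice by corrections compactly supported in time, once respecting the boundary conditions at $x=L$ and once the condition at $x=0$. Gluing the two corrections inside $\omega$ produces the control.

The corrections come from an explicit right inverse of $\partial_t+\partial_x^3$, which has norm $O(s^{-2})$ in $L^2$ with the weight $e^{sx}$. This inverse does not preserve supports in time. However, we can cut off its output over a time of length $s^{-3/2}$, and the error this creates is only $O(s^{-1/2})$ times the previous one. The same is true of the errors due to $\bar u$ and to the nonlinearity. We repeat the operation with $s+1,s+2,\dots$ Each change of weight costs a fixed factor $e^L$, so for large $s$ the errors decay geometrically. Since $\sum_n(s+n)^{-3/2}$ is small, the supports hardly grow.

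Several ideas are borrowed. The reduction of a control problem for KdV to the search for solutions compactly supported in time appears in Rosier \cite{R00}, where such solutions are obtained for the linear equation from a Carleman inequality. Solving KdV boundary value problems through a transform in time is standard; see \cite{BSZ}. Absorbing a potential with an inverse that is small in an exponentially weighted space is the device of Sylvester and Uhlmann \cite{SU}. On the line, estimates for $\partial_t+\partial_x^3$ with the weight $e^{sx}$, based on partial fractions, were used for unique continuation by Escauriaza, Kenig, Ponce and Vega \cite{EKPV}. Finally, raising a frequency threshold along a summable sequence of time steps is in the spirit of Lebeau and Robbiano \cite{LR}; see also \cite{Marbach}. The only result we quote without proof is the $L^2$ well-posedness of the linear equation, Proposition \ref{wp}.

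Section \ref{sec2} recalls that result and constructs the right inverse. Section \ref{sec3} contains the iteration and the proof of Theorem \ref{main}.

\section{Linear estimates}\label{sec2}

We write $Q=(0,T)\times(0,L)$ and $P=\partial_t+\partial_x^3$, and abbreviate $L^p(0,T;E(0,L))$ to $L^pE$. We use the Banach spaces
\begin{align*}
Y&=L^\infty L^2\cap L^2H^1, & \|a\|_Y&=\|a\|_{L^\infty L^2}+\|a_x\|_{L^2(Q)},\\
Z&=L^\infty(Q)\cap L^2H^2, & \|q\|_Z&=\|q\|_Y+\|q\|_{L^\infty(Q)}+\|q\|_{L^2H^2},
\end{align*}
and the closed subspace $X=C^0([0,T];L^2(0,L))\cap L^2H^1_0$ of $Y$. Their elements are real-valued.

\subsection{The linearized KdV equation}

Let $A=-\partial_x^3-\partial_x$, with domain
\[
D(A)=\{w\in H^3(0,L);\ w(0)=w(L)=w'(L)=0\}.
\]

\begin{proposition}[{\cite[Sections 3 and 4]{R97}}]\label{wp}
The operator $A$ generates a strongly continuous contraction semigroup on $L^2(0,L)$. For $z_0\in L^2(0,L)$ and $h\in L^1L^2$, the mild solution
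\[
z(t)=e^{tA}z_0+\int_0^te^{(t-t')A}h(t')\,dt'
\]
belongs to $X$. There is $C_1=C_1(L)$ such that, if $T\le1$,
\begin{equation}\label{energy}
\|z\|_Y\le C_1\big(\|z_0\|_{L^2(0,L)}+\|h\|_{L^1L^2}\big).
\end{equation}
\end{proposition}

We call $z$ the solution with \emph{initial state} $z_0$ and \emph{source} $h$. (The constant for $T=1$ serves for all $T\le 1$, as one sees by extending $h$ by zero.) As usual, a solution of \eqref{kdv} is a function $u$ that is the solution with initial state $u_0$ and source $1_\omega f-uu_x$.

For $w\in H^1_0(0,L)$ we have $\|w\|_{L^\infty}^2\le\|w\|_{L^2}\|w'\|_{L^2}$. Hence $\|a\|_{L^2L^\infty}\le T^{1/4}\|a\|_Y$ for $a\in X$, and
\begin{equation}\label{prod1}
\|(ab)_x\|_{L^1L^2}\le2T^{1/4}\|a\|_Y\|b\|_Y,\qquad a,b\in X.
\end{equation}
In particular, \eqref{kdv} has at most one solution. Indeed, the difference of two solutions $u_1,u_2$ has source $-\frac12((u_1+u_2)(u_1-u_2))_x$, so it vanishes by \eqref{energy} and \eqref{prod1}, applied on successive short time intervals.

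\begin{lemma}\label{mild}
Let $q\in L^2H^2$ vanish for $t$ near $0$ and near $T$. Assume that $Pq\in L^2(Q)$ and $q(t,0)=q(t,L)=q_x(t,L)=0$. Then $q$ is the solution with initial state $0$ and source $Pq+q_x$.
\end{lemma}

\begin{proof}
Let $q^\varepsilon$ be a mollification of $q$ in time. It is smooth in $t$ with values in $D(A)$, since $q^\varepsilon_{xxx}=(Pq)^\varepsilon-q^\varepsilon_t$. For small $\varepsilon$, it is therefore the classical solution with initial state $0$ and source $(Pq+q_x)^\varepsilon$. Let $\varepsilon\to0$ in Duhamel's formula.
\end{proof}

\subsection{A right inverse for the Airy operator}

For $s\ge0$, set $\|g\|_{(s)}=\|e^{sx}g\|_{L^2(Q)}$. Thus
\begin{equation}\label{weights}
\|g\|_{L^2(Q)}\le\|g\|_{(s)},\qquad \|g\|_{(s+1)}\le e^L\|g\|_{(s)}.
\end{equation}
For $a\in Y$ and $q\in Z$, H\"older's inequality applied to $a_xq+aq_x$ gives
\begin{equation}\label{prod2}
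\|(aq)_x\|_{(s)}\le\|a\|_Y\big(\|e^{sx}q\|_{L^\infty(Q)}+\|e^{sx}q_x\|_{L^2L^\infty}\big).
\end{equation}
With $s=0$, this yields
\begin{equation}\label{prod3}
\|(aq)_x\|_{L^2(Q)}\le C(L)\|a\|_Y\|q\|_Z.
\end{equation}

In the next result, nothing is prescribed at $x=0$ or at $t=0$.

\begin{proposition}\label{inverse}
There is $C_0=C_0(L)$ such that, for every $s\ge1$ and $g\in L^2(Q)$, one can find $r\in Z$ with
\[
Pr=g\ \text{ in }\mathcal D'(Q),\qquad r(t,L)=r_x(t,L)=0,
\]
and
\begin{align}
\|r\|_Z+s^2\|r\|_{(s)}&\le C_0\|g\|_{(s)},\label{inv1}\\
\|(ar)_x\|_{(s)}&\le C_0s^{-1/2}\|a\|_Y\|g\|_{(s)}\qquad\text{for all }a\in Y.\label{inv2}
\end{align}
\end{proposition}

\begin{proof}
Extend $g$ by zero to all $t\in\R$, and put
\[
\hat g(\tau,x)=\frac1{\sqrt{2\pi}}\int_\R e^{-i\tau t}g(t,x)\,dt,\qquad G(\tau)=\int_0^Le^{sx}|\hat g(\tau,x)|\,dx.
\]
By the Cauchy--Schwarz inequality and Plancherel's theorem, $\|G\|_{L^2(\R)}\le\sqrt L\,\|g\|_{(s)}$.

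\medskip
\noindent{\sc Step 1. The equation at a fixed frequency.}
Fix $\tau\ne0$ with $\hat g(\tau,\cdot)\in L^2(0,L)$, and omit $\tau$ from the notation. The roots of $\lambda^3=-i\tau$ have real parts $0$ and $\pm\frac{\sqrt3}2|\tau|^{1/3}$. Call them $\lambda_1,\lambda_2,\lambda_3$, where $\lambda_1$ is the only one with negative real part. For a number $c\in\mathbb C$ to be chosen, let
\[
y_j(x)=c\,e^{\lambda_j(x-L)}-\int_x^Le^{\lambda_j(x-\xi)}\hat g(\xi)\,d\xi,\qquad y=\sum_{j=1}^3\frac{y_j}{3\lambda_j^2}.
\]
Since $y_j'=\lambda_jy_j+\hat g$ and $\sum\lambda_j^{-2}=\sum\lambda_j^{-1}=0$, we find
\[
y'=\sum_{j=1}^3\frac{y_j}{3\lambda_j},\qquad y''=\sum_{j=1}^3\frac{y_j}3,\qquad y'''=-i\tau y+\hat g.
\]
All the $y_j$ take the value $c$ at $L$. Hence $y(L)=y'(L)=0$, whatever $c$ is. We choose
\[
c=0\quad\text{if }\re\lambda_1\ge-s,\qquad\quad c=\int_0^Le^{\lambda_1(L-\xi)}\hat g(\xi)\,d\xi\quad\text{if }\re\lambda_1<-s.
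\]
In both cases $e^{sL}|c|\le G$. We claim that
\begin{equation}\label{yj}
e^{sx}|y_j(x)|\le2G,\qquad 0\le x\le L,\quad j=1,2,3.
\end{equation}
If $\re\lambda_j\ge-s$, then $e^{sx}|e^{\lambda_j(x-\xi)}|\le e^{s\xi}$ for $\xi\ge x$, and \eqref{yj} follows from the definition of $y_j$. If $\re\lambda_j<-s$, the same inequality holds for $\xi\le x$. In that case $j=1$, and our choice of $c$ gives $y_1(x)=\int_0^xe^{\lambda_1(x-\xi)}\hat g(\xi)\,d\xi$. This proves \eqref{yj}.

It follows from \eqref{yj} that $|y''|\le2Ge^{-sx}$ and $|y|\le2|\tau|^{-2/3}Ge^{-sx}$. Integrating the first bound twice from $x=L$, we arrive at
\begin{equation}\label{y}
e^{sx}|y''|\le2G,\qquad e^{sx}|y'|\le2s^{-1}G,\qquad e^{sx}|y|\le2\min(s^{-2},|\tau|^{-2/3})\,G.
\end{equation}

\medskip
\noindent{\sc Step 2. Return to the time variable.}
The formulas above are measurable in $\tau$, and $y\in L^2(\R;H^2(0,L))$ by \eqref{y}. Let $r$ be the real part of the inverse Fourier transform of $y$, restricted to $Q$. Then $Pr=g$ and $r(t,L)=r_x(t,L)=0$. Below, $C$ depends only on $L$. From \eqref{y} and Plancherel's theorem,
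\begin{equation}\label{r1}
\|r_{xx}\|_{(s)}+s\|r_x\|_{(s)}+s^2\|r\|_{(s)}\le C\|g\|_{(s)}.
\end{equation}
Since $\int_\R\min(s^{-4},|\tau|^{-4/3})\,d\tau=8/s$, the last bound in \eqref{y} also gives
\begin{equation}\label{r2}
e^{sx}|r(t,x)|\le\int_\R e^{sx}|y(\tau,x)|\,d\tau\le Cs^{-1/2}\|g\|_{(s)}.
\end{equation}
Finally, because $r_x(t,L)=0$,
\[
e^{sx}|r_x(t,x)|\le\int_x^Le^{-s(\xi-x)}e^{s\xi}|r_{xx}(t,\xi)|\,d\xi
\le(2s)^{-1/2}\Big(\int_0^Le^{2s\xi}|r_{xx}(t,\xi)|^2d\xi\Big)^{1/2},
\]
so that
\begin{equation}\label{r3}
\|e^{sx}r_x\|_{L^2L^\infty}\le Cs^{-1/2}\|g\|_{(s)}.
\end{equation}
Now \eqref{inv1} follows from \eqref{r1} and \eqref{r2}, and \eqref{inv2} from \eqref{prod2}, \eqref{r2} and \eqref{r3}.
\end{proof}

\section{Controllability results}\label{sec3}

\subsection{Solutions with compact support in time}

\begin{proposition}\label{compact}
Given $T,M>0$, there are $\varepsilon,K>0$ with the following property. Let $a\in Y$ with $\|a\|_Y\le M$. Let $g\in L^2(Q)$ vanish for $t\notin[T/3,2T/3]$, with $\|g\|_{L^2(Q)}\le\varepsilon$. Then the equation
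\begin{equation}\label{eqq}
Pq+\big(aq+\tfrac12q^2\big)_x=g\quad\text{in }\mathcal D'(Q)
\end{equation}
has two solutions $q^+,q^-\in Z$ that vanish for $t\notin[T/6,5T/6]$ and satisfy
\[
q^+(t,L)=q^+_x(t,L)=0,\qquad q^-(t,0)=q^-_x(t,0)=0,\qquad\|q^\pm\|_Z\le K\|g\|_{L^2(Q)}.
\]
\end{proposition}

\begin{proof}
The reflection $(t,x)\mapsto(T-t,L-x)$ exchanges the two endpoints and preserves the hypotheses. It also preserves the form of \eqref{eqq}, up to the sign of $g$. It is thus enough to construct $q^+$.

\medskip
\noindent{\sc Step 1. Choice of the parameters.}
Let $s_n=s_0+n$, where $s_0\ge1$ is so large that
\begin{equation}\label{s0}
\sum_{n\ge0}s_n^{-3/2}\le\frac T6,\qquad e^LC_0(M+3)\,s_0^{-1/2}\le\frac12.
\end{equation}
Let $I_0=[T/3,2T/3]$, and obtain $I_{n+1}$ from $I_n$ by adding a length $s_n^{-3/2}$ at each end. All these intervals lie in $[T/6,5T/6]$. Pick $\chi_n\in C^\infty(\R;[0,1])$ equal to $1$ on $I_n$ and to $0$ outside $I_{n+1}$, with $|\chi_n'|\le2s_n^{3/2}$. Set $K=2C_0e^{s_0L}$, $\varepsilon=1/K$ and $\kappa=\|g\|_{(s_0)}$, so that
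\[
2C_0\kappa\le K\|g\|_{L^2(Q)}\le1.
\]

\medskip
\noindent{\sc Step 2. The iteration.}
Starting from $q_0=0$, we construct functions $q_n\in Z$, whose errors we denote by
\[
g_n=g-Pq_n-\big(aq_n+\tfrac12q_n^2\big)_x.
\]
We require that $q_n=(q_n)_x=0$ at $x=L$, that $q_n$ and $g_n$ vanish for $t\notin I_n$, and that $g_n\in L^2(Q)$, with
\begin{equation}\label{ind}
\|g_n\|_{(s_n)}\le2^{-n}\kappa,\qquad\|q_n\|_Z\le2C_0\kappa\,(1-2^{-n}).
\end{equation}
These properties hold for $n=0$. Assume them for some $n$. Let $r_n$ be given by Proposition \ref{inverse}, applied to $g_n$ with $s=s_n$, and set
\[
q_{n+1}=q_n+\chi_n(t)\,r_n.
\]
This function satisfies the conditions at $x=L$ and vanishes for $t\notin I_{n+1}$. By \eqref{inv1},
\begin{equation}\label{cauchy}
\|q_{n+1}-q_n\|_Z\le C_02^{-n}\kappa,
\end{equation}
which gives the second bound in \eqref{ind} for $n+1$. In particular, $a_n:=a+\frac12(q_n+q_{n+1})$ satisfies $\|a_n\|_Y\le M+1$.

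Since $\chi_ng_n=g_n$, we have $P(\chi_nr_n)=g_n+\chi_n'r_n$. Therefore
\[
g_{n+1}=g_n-P(\chi_nr_n)-(a_n\chi_nr_n)_x=-\chi_n'r_n-\chi_n(a_nr_n)_x,
\]
which vanishes for $t\notin I_{n+1}$. Using \eqref{weights}, \eqref{inv1}, \eqref{inv2} and \eqref{s0}, we obtain
\[
\|g_{n+1}\|_{(s_{n+1})}\le e^LC_0\big(2s_n^{3/2}s_n^{-2}+(M+1)s_n^{-1/2}\big)\|g_n\|_{(s_n)}\le\tfrac12\|g_n\|_{(s_n)}.
\]
This completes the induction.

By \eqref{cauchy}, $q_n$ converges in $Z$ to some $q^+$ with $\|q^+\|_Z\le2C_0\kappa\le K\|g\|_{L^2(Q)}$. The support and boundary conditions pass to the limit. So does the equation, since $aq_n+\frac12q_n^2$ converges in $L^2(Q)$ to $aq^++\frac12(q^+)^2$, while $g_n\to0$ in $L^2(Q)$ by \eqref{weights} and \eqref{ind}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $M_0=\|\bar u\|_Y$ and $m=\|u_0-\bar u_0\|_{L^2(0,L)}$. If $u$ meets $\bar u$ before time $T$, we can continue with $f=0$ and $u=\bar u$. We may therefore decrease $T$, keeping $M_0$ fixed, and assume that
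\begin{equation}\label{smallT}
T\le1,\qquad 2C_1T^{1/4}(M_0+1)\le\tfrac12.
\end{equation}

\medskip
\noindent{\sc Step 1. An approximate solution.}
Pick $\chi\in C^\infty([0,T];[0,1])$ equal to $1$ on $[0,T/3]$ and to $0$ on $[2T/3,T]$. For $z\in X$, let $\Phi(z)$ be the solution with initial state $u_0-\bar u_0$ and source
\[
h(z)=-\big(\bar uz+\tfrac12\chi(t)z^2\big)_x.
\]
We have $h(z_1)-h(z_2)=-\big((\bar u+\frac12\chi(z_1+z_2))(z_1-z_2)\big)_x$. By \eqref{energy}, \eqref{prod1} and \eqref{smallT}, $\Phi$ is thus $\frac12$-Lipschitz on the closed unit ball of $X$, and $\|\Phi(0)\|_Y\le C_1m$. If $2C_1m\le1$, it maps this ball into itself and has a fixed point $z$, with $\|z\|_Y\le2C_1m\le1$.

The function $U=\bar u+\chi z$ satisfies $U(T,\cdot)=\bar u(T,\cdot)$. It is the solution with initial state $u_0$ and source
\begin{equation}\label{U}
-\bar u\bar u_x+\chi h(z)+\chi'z=-UU_x-g,\qquad\text{where } g:=-\chi'z.
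\end{equation}
The error $g$ vanishes for $t\notin[T/3,2T/3]$, and $\|g\|_{L^2(Q)}\le2C_1\|\chi'\|_{L^2(0,T)}\,m$.

\medskip
\noindent{\sc Step 2. Correction and gluing.}
Let $a=1+U$, so that $\|a\|_Y\le M:=\sqrt L+M_0+1$. Let $\varepsilon$ be given by Proposition \ref{compact} for these $T$ and $M$. Choose $\delta>0$ so that $m\le\delta$ implies both $2C_1m\le1$ and $\|g\|_{L^2(Q)}\le\varepsilon$. The proposition then provides $q^+$ and $q^-$.

Pick $\eta\in C^\infty([0,L])$ equal to $0$ on $[0,l_1]$ and to $1$ on $[l_2,L]$, and define
\[
q=(1-\eta)q^-+\eta q^+,\qquad f=Pq+\big(aq+\tfrac12q^2\big)_x-g.
\]
Since $q=q^-$ for $x<l_1$ and $q=q^+$ for $x>l_2$, equation \eqref{eqq} shows that $f$ vanishes in these two regions. With $d=q^+-q^-\in L^2H^2$, we have
\[
Pq=(1-\eta)Pq^-+\eta Pq^++3\eta'd_{xx}+3\eta''d_x+\eta'''d.
\]
Now $q,q^\pm\in Z$ have norms $O(m)$. By \eqref{eqq} and \eqref{prod3}, the functions $Pq^\pm$ and $(aq+\frac12q^2)_x$ belong to $L^2(Q)$, with norms $O(m)$. The same is then true of $Pq$ and of $f$. Thus $f=1_\omega f\in L^2(Q)$ and $\|f\|_{L^2(Q)}\le Cm$.

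The function $q$ vanishes for $t\notin[T/6,5T/6]$, and $q(t,0)=q(t,L)=q_x(t,L)=0$. By Lemma \ref{mild}, it belongs to $X$ and is the solution with initial state $0$ and source
\[
Pq+q_x=f+g-\big(Uq+\tfrac12q^2\big)_x.
\]
Adding this to \eqref{U}, we see that $u=U+q\in X$ is the solution with initial state $u_0$ and source $f-uu_x$. In other words, $u$ solves \eqref{kdv}; uniqueness was noted after \eqref{prod1}. Finally, $u(T,\cdot)=U(T,\cdot)=\bar u(T,\cdot)$. \qed

\end{document}
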